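\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Optimal classes of shape perturbations\\ for Neumann-Poincar\'e eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetric functions of the Neumann-Poincar\'e eigenvalues are known to depend analytically on $C^{1,\alpha}$ perturbations of a $C^{1,\alpha}$ domain. We find the exact range of this result. Analyticity holds for Lipschitz perturbations of any bounded open set. It fails in every larger space of normal perturbations, for every smooth domain and every nontrivial eigenvalue. Beyond the Lipschitz class, the eigenvalues of a smooth domain persist under perturbations in the Zygmund class, which may be nowhere differentiable. Their symmetric functions are then of class $C^\infty$, with generically divergent Taylor series. On the ball, the Zygmund class is the largest rotation invariant space in which the eigenvalues persist.
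\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we ask how rough a deformation of the boundary can be if the eigenvalues of the Neumann-Poincar\'e (NP) operator are to depend on it analytically, and what remains true past that threshold.

Let $n\ge2$, let $E_n$ be the fundamental solution of $-\Delta$, and let $\Omega\subset\R^n$ be a bounded open set with outer normal $\nu$. The NP-operator is
\[
K^*\mu(x):=-\int_\dO\nu(x)\cdot\nabla E_n(x-y)\,\mu(y)\,d\sigma_y,\qquad x\in\dO .
\]
Our starting point is the main theorem of Dalla Riva, Lamberti, Luzzini, and Musolino \cite[Theorem 4.4]{DLLM}. There $\Omega$ is of class $C^{1,\alpha}$, connected, and with connected exterior, and $\lambda\ne0$ is an eigenvalue of multiplicity $m$. The theorem says that a small $C^{1,\alpha}$ deformation of $\dO$ leaves exactly $m$ eigenvalues $\lambda_1,\dots,\lambda_m$ near $\lambda$, and that the symmetric functions
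\[
\Lambda_k:=\sum_{j_1<\dots<j_k}\lambda_{j_1}\cdots\lambda_{j_k},\qquad k=1,\dots,m,
\]
are real analytic in the deformation, as is a suitable basis of the span of the eigenfunctions. The same paper gives a Hadamard formula for the differential of $\Lambda_k$. Smooth one-parameter normal deformations had been treated by Grieser \cite{Gr}, and the use of symmetric functions is due to Lamberti and Lanza de Cristoforis \cite{LL}. The eigenvalue $1/2$ does not depend on the shape, and we leave it aside.

We first remove all regularity assumptions on $\Omega$. Theorem \ref{lip} gives analyticity, with respect to the Lipschitz seminorm of the deformation, for every isolated eigenvalue of finite multiplicity of every bounded open set. The radius of analyticity is bounded below in terms of $n$ and the spectral gap only. Theorem \ref{had} extends the Hadamard formula, in particular to all $C^1$ domains.

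The main part of the paper concerns what happens beyond the Lipschitz class. Let $\Omega$ be smooth, connected, and with connected exterior. For a small continuous function $h$ on $\dO$, let $\Omega_h$ be the domain bounded by $\{x+h(x)\nu(x):x\in\dO\}$. Let $h$ range in a Banach space $X$, subject only to the mild conditions \eqref{X} below, and let $\Z$ be the Zygmund class. We prove the following.
\begin{itemize}
\item The functions $\Lambda_k$ are real analytic near $0$ in $X$ \emph{if and only if} $X\subset\Lip$ (Theorem \ref{iff}).
\item If $X\subset\Z$, the $m$ eigenvalues persist, the functions $\Lambda_k$ are of class $C^\infty$, and the Hadamard formula holds at $h=0$ (Theorem \ref{zyg}).
\item If $\Omega$ is a ball, $n\ge3$, and the norm of $X$ is rotation invariant, then the eigenvalues persist \emph{if and only if} $X\subset\Z$ (Theorem \ref{iffZ}).
\end{itemize}
The class $\Z$ contains nowhere differentiable functions such as $\sum_j2^{-j}\sin(2^jy_1)$. So $\Omega_h$ need not have a normal field, and we use the variational form of the eigenvalue problem.

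The difficulty in the first statement is that an eigenvalue is a single number, and singularities of the operator may cancel in it. For instance, the nontrivial eigenvalues of the ellipse $\{z+t\bar z:|z|=1\}$ are $\pm t^k/2$, which are entire in $t$, although the ellipse degenerates at $t=1$. We show that such a cancellation cannot occur for an open set of normal directions. To do so, we differentiate repeatedly in rapidly oscillating directions. This operation preserves the disc of analyticity, and it produces poles of higher and higher order at points determined by the slope of $h$.

The paper is organized as follows. Section \ref{pre} collects preliminaries. Sections \ref{sl} and \ref{sz} deal with Lipschitz and Zygmund perturbations, and Section \ref{so} with the optimality of the two classes. Section \ref{sc} compares the results with earlier work, and Section \ref{sa} applies them to perturbation series. An appendix contains a lemma on holomorphic functions.

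\section{Some facts from potential theory}\label{pre}

\paragraph{The single-layer potential.}
Let $\Omega$ be Lipschitz and $S\mu:=\int_\dO E_n(\cdot-y)\mu(y)\,d\sigma_y$. If $\mu\in L^2(\dO)$, the nontangential maximal functions of $\nabla S\mu$ from inside ($+$) and outside ($-$) belong to $L^2(\dO)$, and the nontangential limits are
\begin{equation}\label{jump}
(\nabla S\mu)^\pm=\nabla_\dO S\mu+(\pm\tfrac12\mu-K^*\mu)\,\nu\qquad\text{a.e.\ on }\dO
\end{equation}
(see Verchota \cite{Ve}). We write $K$ for the $L^2$ adjoint of $K^*$.

\paragraph{The variational operator.}
Let $\Pi$ be the Fourier multiplier with symbol $\xi\otimes\xi/|\xi|^2$. For $1<p<\infty$, it is a bounded projection of $L^p=L^p(\R^n,\mathbb{C}^n)$ onto the curl-free fields, along the divergence-free fields. Let $\G:=\Pi L^2$. For any nonempty bounded open set $\Omega$ we put
\[
q_\Omega:=\tfrac12-\chi_\Omega,\qquad \K_\Omega e:=\Pi(q_\Omega e)\quad\text{for }e\in\G .
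\]
Up to an affine change, this is Poincar\'e's variational operator (see \cite{KPS,BDT}). It is self-adjoint, its spectrum lies in $[-1/2,1/2]$, and $\pm1/2$ are eigenvalues. The dot product below is always bilinear.

Suppose that $\Omega$ is Lipschitz. The fields $\nabla S\mu$ with $\mu\in H^{-1/2}(\dO)$, of zero mean if $n=2$, form a closed subspace of $\G$, and Green's formula gives $\K_\Omega\nabla S\mu=\nabla SK^*\mu$. A field orthogonal to this subspace is the gradient of a function with zero trace, and $\K_\Omega$ multiplies its restrictions to $\Omega$ and to the exterior by $-1/2$ and $1/2$, respectively. So in $(-1/2,1/2)$ the operator $\K_\Omega$ has the same spectrum and multiplicities as $K^*$ on $H^{-1/2}(\dO)$.

If $\Omega$ is of class $C^1$, then $K^*$ is compact on $L^2(\dO)$ by \cite{FJR}. By Krein's theorem on symmetrizable operators \cite{Kr}, it is then compact on $H^{-1/2}(\dO)$, with the same nonzero eigenvalues and corresponding eigenfunctions.

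\paragraph{The standing assumption.} We assume throughout that
\begin{equation}\label{A}
\begin{split}
&\lambda\in(-1/2,1/2)\text{ is an eigenvalue of $\K_\Omega$ of finite multiplicity $m$,}\\
&\text{and it is the only point of the spectrum in }(\lambda-2\delta,\lambda+2\delta).
\end{split}
\end{equation}
On a $C^1$ domain, every NP-eigenvalue other than $0$ and $\pm1/2$ satisfies \eqref{A} for some $\delta>0$. We fix a real orthonormal basis $e_1,\dots,e_m$ of the eigenspace, and we let $\Gamma$ be the circle $|z-\lambda|=\delta$.

We say that $\lambda$ \emph{persists} in a set $\Omega'$ if $\lambda\pm\delta$ are not in the spectrum of $\K_{\Omega'}$, and the spectrum between them consists of exactly $m$ eigenvalues, counted with multiplicity. Their symmetric functions are the $\Lambda_k$.

\section{Shape analyticity under Lipschitz perturbations}\label{sl}

\subsection{Shape analyticity of the symmetric functions}

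Let $\Omega$ be a bounded open set, and let $[\theta]$ be the Lipschitz constant of a vector field $\theta$ on $\dO$. Whitney's operator \cite[Ch.~VI, \S2.2]{St} gives a bounded extension to $\R^n$, still denoted by $\theta$, which depends linearly on $\theta$ and has Lipschitz constant at most $C_n[\theta]$. If $\theta$ is real and $C_n[\theta]<1$, then $\Phi:=I+\theta$ is a bi-Lipschitz homeomorphism of $\R^n$, and $\Omega[\theta]:=\Phi(\Omega)$ has boundary $(I+\theta)(\dO)$.

Any other extension with Lipschitz constant less than $1$ gives the same set. Indeed, along the segment joining two extensions, the preimage of a point outside $(I+\theta)(\dO)$ moves continuously and never meets $\dO$.

\begin{theorem}\label{lip}
There is $c_n>0$, depending only on $n$, with the following property. Let $\Omega$ be any bounded open set, assume \eqref{A}, and let $\mathcal U:=\{\theta\in\Lip(\dO,\R^n):[\theta]<c_n\delta\}$. Then:
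\begin{itemize}
\item[(i)] $\lambda$ persists in $\Omega[\theta]$ for all $\theta\in\mathcal U$.
\item[(ii)] The span of the corresponding eigenvectors has an orthonormal basis whose pull-backs $e_1[\theta],\dots,e_m[\theta]\in\G$ are real analytic on $\mathcal U$.
\item[(iii)] The functions $\Lambda_1,\dots,\Lambda_m$ are real analytic on $\mathcal U$.
\end{itemize}
The maps in (ii) and (iii) extend holomorphically to all complex $\theta$ with $[\theta]<c_n\delta$.
\end{theorem}

\begin{proof}
Here $C$ depends only on $n$, and $c_n$ is small. For complex $\theta$ with $[\theta]<c_n\delta$, the matrix
\begin{equation}\label{B}
B_\theta:=(\det D\Phi)\,D\Phi^{-1}D\Phi^{-\intercal}
\end{equation}
is holomorphic in $\theta$ with values in $L^\infty$, and $\|B_\theta-I\|_\infty\le Cc_n\delta$. So the operator $L_\theta:=(\Pi B_\theta)^{-1}\Pi q_\Omega B_\theta$ on $\G$ is holomorphic, and $\|L_\theta-\K_\Omega\|\le Cc_n\delta$. Since $\|(\K_\Omega-z)^{-1}\|\le1/\delta$ on $\Gamma$, the Neumann series shows that the Riesz projector
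\[
P_\theta:=-\frac1{2\pi i}\int_\Gamma(L_\theta-z)^{-1}dz
\]
is defined and holomorphic, with $\|P_\theta-P_0\|\le Cc_n<1$. Thus $P_\theta$ has rank $m$.

For real $\theta$, the pull-back $U\nabla u:=\nabla(u\circ\Phi)$ is an isomorphism of $\G$. A change of variables gives $\int e\cdot e'=\int B_\theta Ue\cdot Ue'$ and $L_\theta=U\K_{\Omega[\theta]}U^{-1}$. This proves (i).

The symmetric matrix $M:=(\int B_\theta P_\theta e_i\cdot P_\theta e_j)_{ij}$ satisfies $\|M-I\|\le Cc_n$ in the operator norm. So $M^{-1/2}$ is defined by the binomial series, and $e_j[\theta]:=\sum_i(M^{-1/2})_{ij}P_\theta e_i$ satisfies (ii). In this basis $L_\theta$ has the holomorphic matrix
\[
A_\theta:=\Bigl(\int_{\R^n}q_\Omega B_\theta\, e_i[\theta]\cdot e_j[\theta]\,dx\Bigr)_{ij}.
\]
Up to sign, the $\Lambda_k$ are the coefficients of its characteristic polynomial. This proves (iii).
\end{proof}

The analyticity of $\Lambda_k$ near a parametrization $\phi_0$, as in \cite{DLLM}, follows by taking $\phi_0(\dO)$ as reference boundary and $\theta=\phi\circ\phi_0^{-1}-I$. In (ii), the energy space takes the place of the H\"older space used there.

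\subsection{First derivative of the symmetric functions}

Since $A_0=\lambda I$, we have $d\Lambda_k(0).\theta=\binom{m-1}{k-1}\lambda^{k-1}\operatorname{trace}(dA_0.\theta)$. It remains to compute $dA_0$.

\begin{theorem}\label{had}
Under the assumptions of Theorem \ref{lip}, for every Lipschitz $\theta$ we have
\begin{equation}\label{vol}
(dA_0.\theta)_{ij}=\int_{\R^n}(q_\Omega-\lambda)\bigl((\dv\theta) I-D\theta-D\theta^\intercal\bigr)e_i\cdot e_j\,dx .
\end{equation}
Suppose in addition that $\Omega$ is Lipschitz and that $e_j=\nabla S\mu_j$ with $\mu_j\in L^2(\dO)$, as is always the case if $\Omega$ is of class $C^1$. Then
\begin{equation}\label{bdry}
(dA_0.\theta)_{ij}=\int_\dO(\theta\cdot\nu)\Bigl((\tfrac14-\lambda^2)\mu_i\mu_j-\nabla_\dO S\mu_i\cdot\nabla_\dO S\mu_j\Bigr)d\sigma .
\end{equation}
\end{theorem}

\begin{proof}
We differentiate $(A_\theta-\lambda I)_{ij}=\int(q_\Omega-\lambda)B_\theta e_i[\theta]\cdot e_j[\theta]$. The derivatives of the basis do not contribute, because $(q_\Omega-\lambda)e_j$ is orthogonal to $\G$. This gives \eqref{vol}.

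Off $\dO$, the $e_j$ are gradients of harmonic functions, so the matrix $W:=(e_i\cdot e_j)I-e_i\otimes e_j-e_j\otimes e_i$ is divergence-free. The integrand in \eqref{vol} is therefore $(q_\Omega-\lambda)\dv(W\theta)$. The $\mu_j$ have zero mean, so $W=O(|x|^{-2n})$ at infinity. The nontangential maximal functions of $W$ are integrable. We may thus use the divergence theorem on the approximating domains of \cite[Theorem 1.12]{Ve} and pass to the limit, obtaining
\[
(dA_0.\theta)_{ij}=-\int_\dO\theta\cdot\bigl((\tfrac12+\lambda)W^+\nu+(\tfrac12-\lambda)W^-\nu\bigr)d\sigma .
\]
With $p_j:=\nabla_\dO S\mu_j$ and $a_j^\pm:=(\pm\frac12-\lambda)\mu_j$, formula \eqref{jump} gives
\[
W^\pm\nu=(p_i\cdot p_j-a_i^\pm a_j^\pm)\nu-a_j^\pm p_i-a_i^\pm p_j .
\]
The tangential terms cancel, and the normal ones give \eqref{bdry}.
\end{proof}

\section{Shape smoothness under Zygmund perturbations}\label{sz}

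From now on, $\Omega$ is of class $C^\infty$, connected, and with connected exterior. In particular, $0$ is in the spectrum of $\K_\Omega$ and lies outside the interval in \eqref{A}. We fix a finite atlas of $\dO$ and a subordinate partition of unity $\{\psi_a\}$. The Zygmund class $\Z$ consists of the real continuous $h$ for which
\[
\|h\|_\Z:=\|h\|_\infty+\max_a\sup_{y,\ y'\ne0}\frac{|h_a(y+y')+h_a(y-y')-2h_a(y)|}{|y'|}<\infty,
\]
where $h_a$ is $\psi_ah$ read in the corresponding chart.

\subsection{An extension and a reflection}

Let $d$ be the signed distance from $\dO$, negative in $\Omega$. We fix a small $r_0>0$ such that $d$ is smooth on the tube $\mathcal T:=\{|d|\le2r_0\}$.

\begin{lemma}\label{ext}
To each $h\in\Z$ one can associate, linearly, a continuous function $H(x,r)$ on $\mathcal T\times\R$ with $H(\cdot,0)=h$ on $\dO$. It is constant in $x$ along the normals, even in $r$, zero for $|r|\ge r_0$, and smooth for $r\neq0$, where
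\begin{equation}\label{H}
|H|+|\partial_rH|+|r|\,|\nabla^2_{x,r}H|\le C\|h\|_\Z,\qquad|\nabla_xH|\le C\|h\|_\Z\bigl(1+\log^+\tfrac1{|r|}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_r$ be an even mollifier at scale $|r|$, and consider $h_a*\varphi_r*\varphi_r$. If a kernel $k$ is even, has zero mean, and is supported in $|y|\le2|r|$, then writing the convolution in terms of second differences gives $|h_a*k|\le C|r|\,\|k\|_1\|h\|_\Z$. This bounds the derivatives $\partial_r$, $\partial_r^2$, and $\nabla_y^2$. The mixed derivative equals $2(h_a*\partial_r\varphi_r)*\nabla\varphi_r$, so it is $O(\|h\|_\Z/|r|)$. Integrating it in $r$ bounds $\nabla_y$. We now sum over $a$, extend constantly along the normals, and multiply by an even cut-off function of $r$.
\end{proof}

For small $\|h\|_\Z$, we set $\Phi_h(x):=x+H(x,d(x))\nabla d(x)$ in $\mathcal T$, and $\Phi_h(x):=x$ elsewhere. This map is increasing on each normal segment. So it is a homeomorphism of $\R^n$ with $\Phi_h(\Omega)=\Omega_h$, and it is a smooth diffeomorphism off $\dO$. There we have
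\[
D\Phi_h=Q+\nabla d\otimes\nabla_xH,\qquad Q:=I+H\nabla^2d+\partial_rH\,\nabla d\otimes\nabla d=I+O(\|h\|_\Z).
\]
As $\nabla_xH\perp\nabla d$, the matrix $D\Phi_h$ is block triangular, and
\begin{equation}\label{tri}
\det D\Phi_h=\det Q,\qquad D\Phi_h^{-1}=Q^{-1}-Q^{-1}(\nabla d\otimes\nabla_xH)Q^{-1}.
\end{equation}

The next lemma provides almost isometric reflections across $\partial\Omega_h$, even though $D\Phi_h$ may be unbounded. We write $\Omega_h^+:=\Omega_h$ and $\Omega_h^-:=\R^n\setminus\overline{\Omega_h}$. Note that $\partial\Omega_h$ is a null set.

\begin{lemma}\label{refl}
Let $\varepsilon>0$ be small, $\|h\|_\Z\le\varepsilon$, and $\mathcal N:=\Phi_h(\{|d|<\varepsilon\})$. For every $u\in H^1_{\rm loc}(\R^n)$ there are $u^\pm\in H^1(\mathcal N)$, equal to $u$ on $\mathcal N\cap\Omega_h^\pm$, such that
\[
\|\nabla u^\pm\|_{L^2(\mathcal N\cap\Omega_h^\mp)}\le(1+C\varepsilon)\|\nabla u\|_{L^2(\Omega_h^\pm)},\qquad\|u^\pm\|_{L^2(\mathcal N)}\le C\|u\|_{L^2(\mathcal T)} .
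\]
\end{lemma}

\begin{proof}
Let $\rho:=d\circ\Phi_h^{-1}$ and $\Psi(x,r):=d(x)-H(x,r)$, so that $\rho(x)$ is the unique solution of $r=\Psi(x,r)$. By \eqref{H}, we have $|\partial_r\Psi|\le C\varepsilon$, and $|\nabla^2_{x,r}\Psi|\le C\varepsilon/|r|$ for $0<|r|\le\varepsilon$. For $x\in\mathcal N\setminus\partial\Omega_h$ we set
\[
v(x):=(\nabla_x\Psi)(x,\rho(x)),\qquad\mathcal R(x):=x-2\rho(x)\frac{v(x)}{|v(x)|^2},
\]
and we let $\mathcal R$ be the identity on $\partial\Omega_h$. We have $|v|\ge1$, because $\nabla_xH\perp\nabla d$. Also $\nabla\rho=v/(1-\partial_r\Psi)$, and hence $|Dv|\le C\varepsilon|v|/|\rho|$. It follows that
\begin{equation}\label{DR}
D\mathcal R=I-2\,\frac{v\otimes v}{|v|^2}+O(\varepsilon),
\end{equation}
which is within $C\varepsilon$ of an orthogonal matrix.

Let $r=\rho(x)$. Since $\Psi$ is even in $r$ and $|\mathcal R(x)-x|\le2|r|$, Taylor's formula gives $\Psi(\mathcal R(x),-r)=r-2r+O(\varepsilon|r|)$. The function $s\mapsto s-\Psi(\mathcal R(x),s)$ has slope at least $1/2$, so
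\begin{equation}\label{swap}
\rho(\mathcal R(x))=-(1+O(\varepsilon))\,\rho(x).
\end{equation}
Thus $\mathcal R$ exchanges the two sides of $\partial\Omega_h$.

We claim that $\mathcal R$ is injective. Let $\mathcal R(x)=\mathcal R(x')$, and let $r,r',v,v'$ be the values of $\rho$ and $v$ at these points. By \eqref{swap} we may assume $r\ne0$, and then $r'=(1+O(\varepsilon))r$. So $\Delta:=|x-x'|+|r-r'|\le C|r|$. Estimating along the segment from $(x,r)$ to $(x',r')$, we find
\[
|v-v'|\le C\varepsilon\Delta/|r|,\qquad r-r'=v\cdot(x-x')+O(\varepsilon\Delta).
\]
The distance between $v/|v|^2$ and $v'/|v'|^2$ is $|v-v'|/(|v||v'|)$. Therefore $\mathcal R(x)=\mathcal R(x')$ gives
\[
x-x'=2(r-r')\,v/|v|^2+O(\varepsilon\Delta/|v|).
\]
Multiplying by $v$ and comparing, we get $r-r'=O(\varepsilon\Delta)$, and then $x-x'=O(\varepsilon\Delta)$. So $\Delta=0$.

We define $u^\pm:=u\circ\mathcal R$ on $\mathcal N\cap\Omega_h^\mp$. The map that equals $\mathcal R-I$ on one side and $0$ on the other is continuous, and it has bounded derivative where it is nonzero. So it is locally Lipschitz, and the same is true of $u^\pm$ when $u$ is smooth. The estimates then follow from \eqref{DR} and a change of variables. The general case follows by density.
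\end{proof}

\subsection{Stability of the spectrum}

We abbreviate $\K_h:=\K_{\Omega_h}$.

\begin{lemma}\label{comp}
Let $h_k\to0$ in $\Z$ and let $z$ be real, with $0<|z|<1/2$. Let $\nabla u_k$ be a bounded sequence of real fields in $\G$ with $(\K_{h_k}-z)\nabla u_k\to0$. Then a subsequence converges in norm to an element of $\ker(\K_\Omega-z)$.
\end{lemma}

\begin{proof}
The self-adjoint operators $\K_{h_k}$ converge strongly to $\K_\Omega$, so weak limit points lie in the kernel. Passing to a subsequence and subtracting the limit, we may assume that $\nabla u_k\rightharpoonup0$. After adjusting constants, $u_k\to0$ in $L^2_{\rm loc}$. We may also assume that $\int_{\Omega_{h_k}^\pm}|\nabla u_k|^2\to E_\pm$. For every bounded sequence $\nabla\psi_k$ in $\G$,
\[
(\tfrac12+z)\int_{\Omega^+_{h_k}}\nabla u_k\cdot\nabla\psi_k-(\tfrac12-z)\int_{\Omega^-_{h_k}}\nabla u_k\cdot\nabla\psi_k\to0 .
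\]
The choice $\psi_k=u_k$ gives $(\frac12+z)E_+=(\frac12-z)E_-$.

Now fix $\varepsilon$, and a cut-off function $0\le\zeta\le1$ supported in $\{|d|<\varepsilon/2\}$ and equal to $1$ near $\dO$. For large $k$ we may take $\psi_k=u_k$ in $\Omega_{h_k}^\pm$ and $\psi_k=\zeta u_k^\pm$ in $\Omega_{h_k}^\mp$. Lemma \ref{refl} gives
\[
(\tfrac12\pm z)E_\pm\le(\tfrac12\mp z)(1+C\varepsilon)\sqrt{E_+E_-},\qquad\text{that is,}\qquad E_\mp\le(1+C\varepsilon)\sqrt{E_+E_-}.
\]
Letting $\varepsilon\to0$, we get $E_+=E_-$. Since $z\ne0$, both vanish.
\end{proof}

We apply the lemma to approximate eigenvectors. It shows that, as $\|h\|_\Z\to0$, the spectrum of $\K_h$ in $[\lambda-\frac32\delta,\lambda+\frac32\delta]$ is eventually contained in any given neighborhood of $\lambda$. Hence, for small $\|h\|_\Z$,
\begin{equation}\label{gap}
\operatorname{dist}(\Gamma,\sigma(\K_h))\ge\delta/2,\qquad\operatorname{rank}P_h\le m,
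\end{equation}
where $P_h$ is the Riesz projector of $\K_h$ for $\Gamma$. Indeed, if the second inequality failed along a sequence $h_k\to0$, then $m+1$ orthonormal vectors in the range of $P_{h_k}$ would have subsequences converging to $m+1$ orthonormal eigenvectors for $\lambda$.

\subsection{Smoothness of the symmetric functions}

\begin{theorem}\label{zyg}
There is a neighborhood of $0$ in $\Z$ on which $\lambda$ persists in $\Omega_h$ and the functions $\Lambda_1,\dots,\Lambda_m$ are of class $C^\infty$ in the Fr\'echet sense. Moreover, $d\Lambda_k(0).h$ equals $\binom{m-1}{k-1}\lambda^{k-1}$ times the trace of the matrix \eqref{bdry}, with $h$ in place of $\theta\cdot\nu$.
\end{theorem}

\begin{proof}
\emph{Step 1: the resolvent on $L^p$.} Let $\K_h$ act on $L^p$ as $\Pi q_{\Omega_h}\Pi$. For $z\in\Gamma$, put $J:=\Pi-(\K_h-z\Pi)(\K_h-\bar z\Pi)$. By \eqref{gap} and $|z|\le1/2$, the norm of $J$ on $L^2$ is at most $1-\delta^2/4$. Its norm on $L^{3/2}$ is at most $C_n$. By the Riesz-Thorin theorem there is $p_0\in(1,2)$, independent of $h$ and $z$, such that the norm on $L^p$ is at most $1-\delta^2/8$ for $p_0\le p\le2$. For these $p$, the operator $(\K_h-\bar z)\sum_{k\ge0}J^k$ inverts $\K_h-z$ on $\Pi L^p$, with uniform bounds.

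\emph{Step 2: the pull-back.} Let $Y_p:=L^{p_0}\cap L^p$ and $Y:=\bigcup_{p_0<p\le2}Y_p$. We call an operator \emph{almost bounded} if it is bounded from $Y_p$ to $Y_s$ whenever $p_0<s<p\le2$. Products of such operators are almost bounded. Multiplication by $\ell:=1+\log^+(1/|d|)$ is almost bounded, because $\ell-1$ has compact support and is integrable to every power.

Define $B_h$ by \eqref{B} with $\Phi=\Phi_h$, and set
\[
U_he:=D\Phi_h^\intercal(e\circ\Phi_h),\qquad V_hg:=\Bigl(\frac{D\Phi_h\,g}{\det D\Phi_h}\Bigr)\circ\Phi_h^{-1}.
\]
Then $\int U_he\cdot g=\int e\cdot V_hg$ and $V_hB_hU_h=I$. By \eqref{H} and \eqref{tri}, $\det D\Phi_h$ is close to $1$ and $|D\Phi_h^{\pm1}|\le C\ell$. So $U_h^{\pm1}$ and $V_h^{\pm1}$ are almost bounded, uniformly in $h$. The same formulas show that $h\mapsto\ell^{-2}B_h\in L^\infty$ is smooth.

Both $\Phi_h$ and its inverse lie in $W^{1,s}_{\rm loc}$ for all $s<\infty$. For $\Phi_h$ this is clear. The inverse is $x+(\rho-d)\nabla d$ in $\mathcal T$, and $\rho=d\circ\Phi_h^{-1}$ is the limit of the locally Lipschitz functions $(|\rho|-\epsilon)_+\operatorname{sgn}\rho$, whose gradients are bounded in $L^s$. By local smooth approximation of potentials, $U_h^{\pm1}$ preserve the curl-free fields in $Y$. Testing with $\varphi\circ\Phi_h^{\pm1}$, $\varphi\in C_c^\infty$, we see that $V_h^{\pm1}$ preserve the divergence-free ones.

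Consequently
\[
R_h(z):=U_h(\K_h-z)^{-1}\Pi V_h
\]
is almost bounded, uniformly in $h$ and $z\in\Gamma$. For $g\in Y$, the field $R_h(z)g$ is the only curl-free $e\in Y$ with $\dv((q_\Omega-z)B_he-g)=0$.

\emph{Step 3: smoothness of the resolvent.} This characterization implies
\[
R_{h'}(z)-R_h(z)=-R_{h'}(z)(q_\Omega-z)(B_{h'}-B_h)R_h(z).
\]
Given $p_0<s<p\le2$, we insert two intermediate exponents to estimate the product. We find that $h\mapsto R_h\in C(\Gamma,\mathcal L(Y_p,Y_s))$ is continuous, and then that it is differentiable, with
\begin{equation}\label{dR}
dR_h.w=-R_h(q_\Omega-z)(dB_h.w)R_h .
\end{equation}
If the map is of class $C^k$ for all pairs $s<p$, then \eqref{dR} shows that it is of class $C^{k+1}$ for all pairs. So it is smooth.

\emph{Step 4: reduction to a matrix.} The fields $e_j$ are bounded and $O(|x|^{-n})$ at infinity. So $e_j$ and $V_he_j$ lie in $L^p$ for all $1<p<\infty$. With $\tilde e_j:=P_h\Pi V_he_j$, the matrices
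\[
M^{(k)}_{ij}(h):=\int_{\R^n}\K_h^k\tilde e_i\cdot\tilde e_j\,dx=-\frac1{2\pi i}\int_\Gamma z^k\int_{\R^n}R_h(z)e_i\cdot e_j\,dx\,dz,\qquad k=0,1,
\]
are smooth in $h$, and $M^{(0)}(0)=I$. Thus the $\tilde e_j$ are linearly independent for small $h$. By \eqref{gap} they are a basis of the range of $P_h$, and $\lambda$ persists. The $m$ eigenvalues are those of $(M^{(0)})^{-1}M^{(1)}$, so the $\Lambda_k$ are smooth.

At $h=0$, this matrix has the same differential as $M^{(1)}-\lambda M^{(0)}$. By \eqref{dR}, the equality $R_0(z)e_j=e_j/(\lambda-z)$, and the residue theorem, the differential in the direction $h$ is the right-hand side of \eqref{vol} with $\theta=H(\cdot,d)\nabla d$. This field is continuous and belongs to $H^1$, and the $e_j$ are smooth up to $\dO$ from both sides. So the integration by parts leading to \eqref{bdry} remains valid.
\end{proof}

\section{Optimality of the Lipschitz and Zygmund classes}\label{so}

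In this section, functions on $\dO$ are real-valued. We consider Banach spaces $X$ such that
\begin{equation}\label{X}
\begin{split}
&C^\infty(\dO)\subset X\subset C^0(\dO)\text{ continuously, and every element of $X$ is the}\\
&\text{uniform limit of a sequence of smooth functions that is bounded in $X$.}
\end{split}
\end{equation}
This includes the H\"older, Lipschitz, and Zygmund spaces, and the Sobolev spaces embedded in $C^0$.

For smooth $h$, let $\varrho(h)\in(0,\infty]$ be the smallest of the radii of convergence of the Taylor series at $0$ of the functions $t\mapsto\Lambda_k(th)$, $k=1,\dots,m$. Our first aim is to bound $\varrho$ from above.

\subsection{High-frequency limits preserve the disc of analyticity}

Fix $\alpha\in(0,1)$, a small ball $\mathcal V$ around $0$ in $C^{1,\alpha}(\dO)$, and an open set $\mathcal O\subset C^\infty(\dO)$. Let $\mathcal H$ be the algebra of real analytic functions $F$ on $\mathcal V$ such that, for every $h\in\mathcal O$, the germ at $0$ of $t\mapsto F(th)$ extends holomorphically to the unit disc $\mathbb D$.

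For a sequence of numbers, we write $a_N\leadsto a$ if there is a complete asymptotic expansion $a_N\sim a+\sum_{l\ge1}c_lN^{-l}$ as $N\to\infty$.

\begin{lemma}\label{clos}
Let $F\in\mathcal H$, and let $G$ be real analytic on $\mathcal V$. Let $w_N$ be a sequence of smooth functions such that each $C^k$ norm of $w_N$ grows at most polynomially in $N$. If $dF(h).w_N\leadsto G(h)$ for every smooth $h\in\mathcal V$, then $G\in\mathcal H$.
\end{lemma}

\begin{proof}
Fix $h\in\mathcal O$, and let $F=\sum F^{(l)}$ be the expansion at $0$ in homogeneous polynomials.

We first show that $t\mapsto dF(th).w$ extends to $\mathbb D$ for every smooth $w$. The polynomials $p_l(s):=F^{(l)}(h+sw)$ satisfy $|p_l|\le Ce^{al}$ in $\mathbb D$ for some $a>0$. For small real $s$ we have $h+sw\in\mathcal O$, and so $\limsup|p_l(s)|^{1/l}\le1$. Apply Lemma \ref{two} with $b=0$ on the discs $|s|\le\eta$, use Cauchy's inequality, and let $\eta\to0$. This gives $\limsup|p_l'(0)|^{1/l}\le1$. Hence
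\[
(Lw)(t):=\sum_{l\ge1}p_l'(0)\,t^{l-1}
\]
is holomorphic in $\mathbb D$. It equals $dF(th).w$ on a small real interval $\mathcal I$ around $0$ that does not depend on $w$.

The partial sums are continuous linear functions of $w$. By the Banach-Steinhaus theorem, $L$ is continuous from $C^\infty(\dO)$ to the space of holomorphic functions on $\mathbb D$. So, given $R'<R<1$, the functions $f_j:=Lw_{2^j}$ satisfy $|f_j|\le C2^{cj}$ in $|t|<R$, for some $c>0$.

We now accelerate the convergence by Richardson extrapolation. For an integer $k\ge2$, write
\[
\prod_{l=1}^{k-1}\frac{z-2^{-l}}{1-2^{-l}}=\sum_i\gamma_iz^i,\qquad g_j:=\sum_i\gamma_if_{j+i}.
\]
The terms $N^{-l}$ with $1\le l<k$ cancel, so $g_j(t)=G(th)+O(2^{-kj})$ for each $t\in\mathcal I$. On the other hand, $|g_j|\le C_k2^{cj}$ in $|t|<R$, with the same $c$. Lemma \ref{two} gives
\[
\limsup_j\max_{|t|\le R'}|g_{j+1}-g_j|^{1/j}\le2^{\,c-(c+k)\kappa},
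\]
where $\kappa>0$ does not depend on $k$. For large $k$ the right-hand side is less than $1$. Then $g_j$ converges uniformly on $|t|\le R'$, and the limit extends $G(th)$. Since $R'<1$ is arbitrary, $G\in\mathcal H$.
\end{proof}

\subsection{Computing the high-frequency limits}

For $h\in\mathcal V$, let $\phi:=I+h\nu$. We pull back to $\dO$ the operators $K^*$ and $S$ of $\phi(\dO)$, and we call the results $K_\phi^*$ and $S_\phi$. They are real analytic in $h$, as operators from $C^{0,\alpha}$ to $C^{0,\alpha}$ and to $C^{1,\alpha}$, respectively \cite[Theorem 3.2]{DLM}. Let $g$ be the pulled-back metric, $\sigma_\phi$ the surface Jacobian, and $b:=\nu\cdot(\nu_{\Omega_h}\circ\phi)$.

Let $\mu_j$ be real eigenfunctions of $K^*_\phi$ for the eigenvalues $\lambda_j$ near $\lambda$, let $f_j:=S_\phi\mu_j$, and normalize so that $\int\mu_if_j\sigma_\phi\,d\sigma=\delta_{ij}$. Fix $x\in\dO$ and a covector $\xi\ne0$ at $x$. Put $\hat\xi:=\xi/|\xi|_g$ and $\omega:=b|\xi|_g$. Evaluating everything at $x$, we define
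\begin{align*}
F_0(h)&:=b\,\sigma_\phi\sum_{j=1}^m\Bigl((\tfrac14-\lambda_j^2)\mu_j^2-|df_j|_g^2\Bigr),\\
F_k(h)&:=b\,\sigma_\phi\,\omega^k\sum_{j=1}^m\lambda_j^{-k}\Bigl((\tfrac14-\lambda_j^2)\mu_j^2-(-1)^k\langle df_j,\hat\xi\rangle_g^2\Bigr),\qquad k\ge1 .
\end{align*}

These sums can be computed in any basis $\tilde\mu_1,\dots,\tilde\mu_m$ of the span of the $\mu_j$. Indeed, let $K_\phi^*\tilde\mu_j=\sum_iA_{ij}\tilde\mu_i$ and $M_{ij}:=\int\tilde\mu_i(S_\phi\tilde\mu_j)\sigma_\phi\,d\sigma$. For a Laurent polynomial $\beta$ and a linear functional $\mathfrak l$, a change of basis gives
\begin{equation}\label{basis}
\sum_j\beta(\lambda_j)\,\mathfrak l(\mu_j)^2=\sum_{i,j}\bigl(\beta(A)M^{-1}\bigr)_{ij}\,\mathfrak l(\tilde\mu_i)\,\mathfrak l(\tilde\mu_j).
\end{equation}
Near a given $h_0\in\mathcal V$, we take for $\tilde\mu_j$ the image of $\mu_j(h_0)$ under the Riesz projector of $K_\phi^*$ for $\Gamma$. This basis is analytic in $h$. So all the $F_k$ are well defined and real analytic on $\mathcal V$.

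\begin{lemma}\label{symb}
Let $y$ be local coordinates centered at $x$, let $\chi$ be a cut-off function equal to $1$ near $0$, and let $w_N(y):=N^{-1}\chi(y)\cos(N\xi\cdot y)$. Then $dF_k(h).w_N\leadsto F_{k+1}(h)$ for all $k\ge0$ and all smooth $h\in\mathcal V$.
\end{lemma}

\begin{proof}
We identify $\dO$ with the smooth surface $\Sigma:=\phi(\dO)$. A variation $w$ of $h$ moves $\Sigma$ with velocity $\theta=w\nu_\Omega$, whose component normal to $\Sigma$ is $a=bw$. A dot denotes the corresponding derivative, and all operators below are those of $\Sigma$.

Let $T$ be the normal derivative of the double-layer potential, with the sign convention of \cite{DLLM}. The operators $S$ and $T$ are symmetric classical pseudodifferential operators with principal symbols $1/(2|\xi|_g)$ and $|\xi|_g/2$. The operators $K$ and $K^*$ are classical of order $-1$ (see \cite[Ch.~7, \S11]{Ta}).

By \cite[Proposition 5.5]{DLLM}, after an integration by parts in the first term,
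\[
\dot K\eta=S\dv_\Sigma(a\nabla_\Sigma\eta)+aT\eta+\theta\cdot\nabla_\Sigma K\eta-K(\theta\cdot\nabla_\Sigma\eta).
\]
We differentiate the duality between $K$ and $K^*$, recalling that the derivative of the area element is $\dv_\Sigma\theta$. With $\varkappa:=\dv_\Sigma\nu_\Sigma$, this gives
\begin{equation}\label{dK}
\dot K^*\mu=\dv_\Sigma(a\nabla_\Sigma S\mu)+T(a\mu)+\theta\cdot\nabla_\Sigma K^*\mu-\varkappa aK^*\mu+K^*(\varkappa a\mu-\theta\cdot\nabla_\Sigma\mu).
\end{equation}
Differentiating under the integral sign and using \eqref{jump}, we also get
\begin{equation}\label{dS}
\begin{split}
\dot S\mu&=\int_\Sigma(\theta(\cdot)-\theta(y))\cdot\nabla E_n(\cdot-y)\mu(y)\,d\sigma_y+S(\mu\dv_\Sigma\theta)\\
&=\theta\cdot\nabla_\Sigma S\mu-aK^*\mu-K(a\mu)+S(\varkappa a\mu-\theta\cdot\nabla_\Sigma\mu).
\end{split}
\end{equation}
For fixed smooth $\mu$, we regard \eqref{dK} and \eqref{dS} as classical pseudodifferential operators acting on $w$. The former has order $1$, and only its first two terms contribute to the principal symbol. The latter is a multiplication operator, up to order $-1$.

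Let $P$ be the Riesz projector on $\Sigma$, which has a smooth kernel, and use the basis chosen after \eqref{basis} with $h_0=h$. Then $P\dot\mu_j=0$, because $P\dot PP=0$. Differentiating $K^*_\phi\tilde\mu_j=\sum_iA_{ij}\tilde\mu_i$, we obtain
\[
\dot\mu_j=\bigl(\lambda_j-K^*(I-P)\bigr)^{-1}(I-P)\dot K^*\mu_j,\qquad\dot A_{ij}=\int_\Sigma f_i\,\dot K^*\mu_j\,d\sigma .
\]
The inverse here is that of an elliptic classical operator of order $0$, and it has principal symbol $1/\lambda_j$. Since $\dot f_j=S\dot\mu_j+\dot S\mu_j$, the maps $w\mapsto\dot\mu_j$ and $w\mapsto d\dot f_j$ are classical of order $1$. Their principal symbols are
\[
\frac b{\lambda_j}\Bigl(i\langle df_j,\xi\rangle_g+\frac{|\xi|_g}2\mu_j\Bigr)\qquad\text{and}\qquad i\xi\Bigl(\frac{ib}{2\lambda_j}\langle df_j,\hat\xi\rangle_g+c_j\Bigr),
\]
where $c_j$ does not depend on $\xi$.

For a quantity $Z$ depending on $h$, define $\D Z$ by $dZ.w_N\leadsto\D Z$, if such an expansion exists. This operation obeys the chain rule. If $L$ is classical of order $1$ with principal symbol $s$, then $(Lw_N)(x)\leadsto\frac12(s(x,\xi)+s(x,-\xi))$. Hence, at $x$,
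\[
\D\mu_j=\frac\omega{2\lambda_j}\mu_j,\qquad\D(df_j)=-\frac\omega{2\lambda_j}\langle df_j,\hat\xi\rangle_g\,\hat\xi .
\]
The derivatives $\dot A_{ij}$ and $\dot M_{ij}$ are integrals of $w$ against smooth functions, so $\D A=\D M=0$. The quantities $g,b,\sigma_\phi,\omega,\hat\xi$ at $x$ depend only on $h(x)$ and $dh(x)$. Since $w_N(x)=1/N$ and $dw_N(x)=0$, they too are annihilated by $\D$. Therefore
\[
\D(\mu_j^2)=\frac\omega{\lambda_j}\mu_j^2,\qquad\D|df_j|_g^2=\D\langle df_j,\hat\xi\rangle_g^2=-\frac\omega{\lambda_j}\langle df_j,\hat\xi\rangle_g^2,
\]
and \eqref{basis} yields $\D F_k=F_{k+1}$.
\end{proof}

\subsection{Back to the radius of convergence}

\begin{proposition}\label{key}
If $\varrho\ge1$ on an open set $\mathcal O\subset C^\infty(\dO)$, then $\|\nabla_\dO h\|_\infty<4^n$ for all $h\in\mathcal O$.
\end{proposition}

\begin{proof}
\emph{Step 1: all $F_k$ belong to $\mathcal H$.} By assumption, $\Lambda_1,\dots,\Lambda_m\in\mathcal H$. For smooth $h\in\mathcal V$, we apply \eqref{bdry} on $\Omega_h$ to each of the distinct $\lambda_j$. It shows that $d\Lambda_1(h).w$ is the integral of $w$ against a smooth function, whose value at $x$ is $F_0(h)$. Let $w_N(y)=N^{n-1}\chi_0(Ny)$ be a smooth approximation of the Dirac mass at $x$. By Taylor's formula, $d\Lambda_1(h).w_N\leadsto F_0(h)$. So $F_0\in\mathcal H$ by Lemma \ref{clos}. By Lemmas \ref{clos} and \ref{symb} and induction, $F_k\in\mathcal H$ for all $k$, $x$, and $\xi$.

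\emph{Step 2: nondegeneracy.} At $h=0$, the functions $\mu_1$ and $df_1$ cannot both vanish on a nonempty open subset of $\dO$. Otherwise $S\mu_1$ would be harmonic across this subset, with zero gradient on it. It would then be constant in $\Omega$ by unique continuation, and \eqref{jump} would give $(\frac12-\lambda)\mu_1=0$. All the terms of $F_1(0)$ have the same sign. So for $x$ in a dense set, $F_1(0)\neq0$ for all $\xi$ in a nonempty open set. We fix such $x$ and $\xi$, and we fix $h\in\mathcal O$.

\emph{Step 3: absence of poles.} Choose an orthonormal basis of principal directions at $x$, with principal curvatures $\kappa_i$. Let $h_i$ be the components of $\nabla_\dO h(x)$, and let $c_i:=h(x)\kappa_i$. For the perturbation $th$ we have, at $x$,
\begin{equation}\label{gb}
g_{ij}=(1+tc_i)^2\delta_{ij}+t^2h_ih_j,\qquad b^{-2}=1+\sum_{i=1}^{n-1}\frac{t^2h_i^2}{(1+tc_i)^2}.
\end{equation}
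So $\omega^2$ is a rational function of $t$. We claim that it has no pole in $\mathbb D$.

Write $\prod_j(1-\lambda_j^2z)=1+\sum_{l=1}^m\gamma_lz^l$. The $\gamma_l$ are polynomials in $\Lambda_1,\dots,\Lambda_m$, so they belong to $\mathcal H$. The product vanishes at $z=\lambda_j^{-2}$, and therefore
\begin{equation}\label{rec}
F_k=-\sum_{l=1}^m\gamma_l\,\omega^{-2l}F_{k+2l},\qquad k\ge1 .
\end{equation}
Along the line $th$, this is an identity between meromorphic functions in $\mathbb D$. Suppose that $\omega^{-2}$ vanishes at $t_0\in\mathbb D$. Among the holomorphic functions $F_k(th)$, $k\ge1$, choose one with the least order of vanishing at $t_0$. This order is finite by Step 2. The right-hand side of \eqref{rec} vanishes to a strictly higher order, a contradiction. The claim is proved.

Since $\omega^2=b^2g^{-1}(\xi,\xi)$ and $\xi$ ranges in an open set, the matrix $b^2g^{-1}$ has no pole in $\mathbb D$. Multiplying by the polynomial matrix $g$, we conclude that $b^2$ has no pole in $\mathbb D$.

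\emph{Step 4: the slope.} We may assume that $\nabla_\dO h(x)\ne0$. Put $s=1/t$ in \eqref{gb}, drop the zero terms, and collect those with equal $c_i$. We get
\[
b^{-2}=1+\sum_{l=1}^r\frac{a_l}{(s+c'_l)^2}=\frac{p(s)}{q(s)^2},\qquad q(s):=\prod_{l=1}^r(s+c_l').
\]
Here $1\le r\le n-1$, the $c'_l$ are real and distinct, $a_l>0$, and $\sum a_l=|\nabla_\dO h(x)|^2$. The polynomial $p$ is monic of degree $2r$ and has no zero in common with $q$. By Step 3, all its zeros satisfy $|s|\le1$. Hence $0\le p-q^2\le p\le4^r$ on $[-1,1]$.

The polynomial $p-q^2$ has degree $2r-2$ and leading coefficient $\sum a_l$. Chebyshev's bound for the leading coefficient gives $\sum a_l\le2^{2r-2}4^r$. So $|\nabla_\dO h(x)|\le2^{2n-3}$ on a dense set, and thus everywhere.
\end{proof}

\begin{theorem}\label{iff}
Let $\Omega\subset\R^n$, $n\ge2$, be bounded, smooth, connected, and with connected exterior. Let $\lambda\notin\{0,1/2\}$ be any of its NP-eigenvalues.
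\begin{itemize}
\item[(i)] Let $X$ satisfy \eqref{X}. There is a neighborhood of $0$ in $X$ on which $\lambda$ persists and $\Lambda_1,\dots,\Lambda_m$ are real analytic if and only if $X\subset\Lip(\dO)$.
\item[(ii)] For all $h$ in a dense $G_\delta$ subset of $C^\infty(\dO)$,
\[
\frac{c_n\delta}{[h\nu]}\le\varrho(h)\le\frac{4^n}{\|\nabla_\dO h\|_\infty}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $X\subset\Lip$, the inclusion is continuous by the closed graph theorem, and Theorem \ref{lip} applies to $\theta=h\nu$. Conversely, analyticity at $0$ gives $c>0$ such that $\varrho\ge1$ on $\mathcal O:=\{h\in C^\infty:\|h\|_X<c\}$. By Proposition \ref{key}, $\|\nabla_\dO h\|_\infty\le4^nc^{-1}\|h\|_X$ for smooth $h$. By \eqref{X}, every element of $X$ is Lipschitz.

(ii) The lower bound holds for every $h$, by Theorem \ref{lip}. Let $\Lambda_k^{(l)}$ be the homogeneous Taylor polynomials of $\Lambda_k$ at $0$. For positive rationals $R$ and $M$, the set
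\[
\bigl\{h\in C^\infty:\ R\|\nabla_\dO h\|_\infty\ge4^n,\ \ |\Lambda_k^{(l)}(h)|\le MR^{-l}\text{ for all }k,l\bigr\}
\]
is closed. It has empty interior by Proposition \ref{key}, because $\varrho(Rh)\ge1$ on it. Every $h$ violating the upper bound lies in one of these sets, so Baire's theorem completes the proof.
\end{proof}

\subsection{The Zygmund class is necessary for persistence}

\begin{theorem}\label{iffZ}
Let $\Omega$ be the unit ball of $\R^n$, $n\ge3$, and let $\lambda\neq1/2$ be any of its NP-eigenvalues. Let $X$ satisfy \eqref{X} and have a rotation invariant norm. Then $\lambda$ persists in $\Omega_h$ for all $h$ near $0$ in $X$ if and only if $X\subset\Z$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{zyg} and the closed graph theorem. Conversely, suppose that $\lambda$ persists on a ball of $X$ centered at $0$. For smooth $h$ in this ball, the compact operators $K^*_{I+th\nu}$, $0\le t\le1$, vary continuously, and none has $\lambda-\delta>0$ as an eigenvalue. So the number $N_0$ of NP-eigenvalues of $\Omega_h$ greater than $\lambda-\delta$ does not depend on $h$.

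By \eqref{X}, it suffices to prove that $\|h\|_\Z\le C\|h\|_X$ for smooth $h$. Suppose instead that there are smooth $h_k$ with $\|h_k\|_\Z=1$ and $\|h_k\|_X\to0$. We will produce domains with more than $N_0$ such eigenvalues.

\emph{Step 1: blow-up.} By \eqref{H}, the $h_k$ have a common modulus of continuity $Cs\log(1/s)$. So, at scale $s$, smooth cut-off functions may be replaced by constants, and smooth changes of coordinates by affine ones, with errors $o(s)$ in second differences. Since $h_k\to0$ uniformly, there are points $x_k$ and steps of length $s_k\to0$ at which the second difference of $h_k$ has modulus at least $cs_k$, in normal coordinates $y$ centered at $x_k$.

Let $H_k$ be the extension of $h_k$ from Lemma \ref{ext}. Let $L_k$ be the first-order Taylor polynomial of $H_k(\cdot,s_k)$ at $y=0$, and put $\eta_k(y):=(h_k-L_k)(s_ky)/s_k$. By \eqref{H},
\[
|h_k-H_k(\cdot,r)|\le Cr,\qquad|\nabla^2H_k(\cdot,r)|\le C/r,\qquad|\nabla H_k(\cdot,r)-\nabla H_k(\cdot,s_k)|\le C|\log(r/s_k)| .
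\]
Taking $r=(1+|y|)s_k$ gives $|\eta_k(y)|\le C(1+|y|)\log(2+|y|)$. Taking for $r$ a small multiple of $s_k$ shows that the $\eta_k$ are locally equicontinuous. So a subsequence converges locally uniformly to a function $\eta$ on $\R^{n-1}$, which is not affine. By Liouville's theorem, $\eta$ is not harmonic. Hence its mean on some sphere $|y-y_0|=a$ differs from $\eta(y_0)$. Moving $x_k$ to the point with coordinates $s_ky_0$, we may assume that $y_0=0$.

Let $\bar h_k$ be the average of $h_k$ over the rotations fixing $x_k$. Then $\|\bar h_k\|_X\le\|h_k\|_X\to0$, and the averaging removes the linear part of $L_k$. After multiplying the sequence by a constant, we obtain
\[
(\bar h_k(s_ky)-\bar h_k(0))/s_k\to\bar\eta(|y|)\quad\text{locally uniformly},\qquad\bar\eta(0)=0,\quad\bar\eta(a)=-1,
\]
with $\bar\eta$ continuous.

\emph{Step 2: a thin spike.} Fix $\tau\ge1$. Move $\Omega_{\tau\bar h_k}$ rigidly so that the boundary point above $x_k$ is the origin and the direction $x_k$ is vertical. Dilate by $1/s_k$, and call the result $D_k$. These operations do not change the spectrum. Each compact subset of $\{x_n<\tau\bar\eta(|x'|)\}$ lies in $D_k$ for large $k$, and each compact subset of $\{x_n>\tau\bar\eta(|x'|)\}$ lies outside $\overline{D_k}$.

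Let $\varphi$ range in the unit sphere of a fixed $(N_0+1)$-dimensional subspace of $C_c^\infty(-\frac23,-\frac13)$. On $D_k$, put $u:=\varphi(x_n/\tau)$ if $|x'|<a$, and $u:=0$ otherwise. Consider the slab $-\frac23\le x_n/\tau\le-\frac13$, for large $k$. Its part with $|x'|=a$ lies outside $\overline{D_k}$, so $u$ is smooth on $\overline{D_k}$. Its part with $|x'|\le a'$ lies in $D_k$, for some $a'>0$ independent of $\tau$.

Extend $u$ harmonically to the exterior, with limit $0$ at infinity. A direct estimate and the Sobolev inequality give
\[
\int_{D_k}|\nabla u|^2\le C/\tau,\qquad\int_{\R^n}|\nabla u|^2\ge c\,\|u\|^2_{L^{2n/(n-2)}(D_k)}\ge c',
\]
with positive constants independent of $\tau$. So the Rayleigh quotient of $\K_{D_k}$ at $\nabla u$ is at least $\frac12-C'/\tau$. This exceeds $\lambda-\delta$ if $\tau$ is large.

Now $u$ is the sum of a single-layer potential and an element of $H^1_0(D_k)$. On the gradients of such sums, the spectrum of $\K_{D_k}$ consists of $-1/2$ and the spectrum of $K^*$. By the min-max principle, $D_k$ has at least $N_0+1$ NP-eigenvalues greater than $\lambda-\delta$. As $\|\tau\bar h_k\|_X\to0$, this is a contradiction.
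\end{proof}

We do not prove a version of this theorem for other domains, or without the invariance of the norm. Theorem \ref{iff} has neither restriction.

\section{Comparison with the existing literature}\label{sc}

\subsection{Comparison with results on shape holomorphy}

The analytic dependence of singular integrals on a Lipschitz graph, and the question of the largest space in which an operator-valued map of this kind is analytic, go back to Calder\'on and to Coifman and Meyer (see \cite{CM}). Shape holomorphy of layer operators on Lipschitz boundaries was studied in $L^2$ by D\"olz and Henr\'iquez \cite{DH}. In the trace spaces it is proved by Henr\'iquez, D\"olz, and Pinto \cite{HDP} for the Helmholtz equation, and in the companion paper cited there for the Laplacian.

For Lipschitz domains, the qualitative part of Theorem \ref{lip} should be regarded as a consequence of those results and of the Riesz projector argument in \cite{DLLM}. Our proof uses the standard pull-back of the quadratic forms, as in \cite{LL}. What it adds is the absence of any assumption on $\Omega$ and the uniform radius. Formula \eqref{bdry} is that of \cite[Theorem 5.9]{DLLM} and \cite{Gr}, under weaker assumptions.

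Results on the holomorphy of operators do not give Theorem \ref{iff}, since a singularity of the operator need not be visible in an eigenvalue. The first part of the proof of Lemma \ref{clos} is a version of Leja's polynomial lemma.

\subsection{Comparison with results on rough interfaces}

Claret, Hinz, Rozanova-Pierrat, and Teplyaev \cite{CHRT} define NP-operators on extension domains, and convergence of these operators is studied in \cite{CRT}. The idea of controlling the NP-spectrum by a reflection is due to Ahlfors \cite{Ah}. Testing with reflected functions, as in Lemma \ref{comp}, is the $T$-coercivity method of Bonnet-Ben Dhia, Chesnel, and Ciarlet \cite{BCC}. The passage from $L^2$ to nearby $L^p$ spaces follows an idea of Meyers \cite{Me}. We know of no earlier result on the differentiability of NP-eigenvalues under non-Lipschitz normal perturbations, nor of earlier forms of Theorems \ref{iff} and \ref{iffZ}.

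\section{Applications}\label{sa}

By Theorems \ref{zyg} and \ref{iff}, the map $(\Lambda_1,\dots,\Lambda_m)$ is smooth but not analytic near $0$ in every space satisfying \eqref{X} that lies in $\Z$ and not in $\Lip$. An example is the critical Sobolev space $H^{(n+1)/2}(\dO)$. The failure of analyticity is already visible along lines.

\begin{corollary}
Let $\Omega$ and $\lambda$ be as in Theorem \ref{iff}. For all $h$ in a dense $G_\delta$ subset of $\Z$, the functions $t\mapsto\Lambda_k(th)$ are of class $C^\infty$ near $0$, and the Taylor series at $0$ of at least one of them diverges for every $t\ne0$. If $\lambda$ is simple, this applies to the eigenvalue itself.
\end{corollary}

\begin{proof}
Smoothness follows from Theorem \ref{zyg}. By Baire's theorem, it suffices to show that, for each integer $M$, the closed set
\[
\{h\in\Z:|\Lambda_k^{(l)}(h)|\le M^l\text{ for all $k$ and all }l\ge1\}
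\]
has empty interior. Suppose that it contains the closed ball with center $h_0$ and radius $r$. A homogeneous polynomial $p$ of degree $l$ satisfies
\[
l!\,p(h/l)=\sum_{i=0}^l(-1)^{l-i}\binom li\,p(h_0+ih/l).
\]
So $|\Lambda_k^{(l)}(h)|\le(2eM)^l$ for $\|h\|_\Z\le r$. Proposition \ref{key} then gives $\|\nabla_\dO h\|_\infty\le C\|h\|_\Z$ for smooth $h$. This is false for the partial sums of $\chi(y)\sum_j2^{-j}\sin(2^jy_1)$, where $\chi$ is a cut-off function equal to $1$ near $0$ in a chart.
\end{proof}

\appendix
\section{A lemma on sequences of holomorphic functions}

We use the following form of the two-constants theorem, which requires no uniformity on the interval. Let $D$ be an open disc and $\mathcal I\subset D$ a nondegenerate compact real interval. Let $\mathfrak m$ be the harmonic measure of $\mathcal I$ in $D\setminus\mathcal I$, extended by $1$ on $\mathcal I$. It is continuous and positive in $D$.

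\begin{lemma}\label{two}
Let $b<a$. Let $f_j$ be holomorphic in $D$, with $|f_j|\le Ce^{aj}$ in $D$ and $\limsup_j|f_j(t)|^{1/j}\le e^b$ for each $t\in\mathcal I$. Then, for every compact $L\subset D$,
\[
\limsup_j\max_L|f_j|^{1/j}\le\exp\bigl(a-(a-b)\min_L\mathfrak m\bigr).
\]
\end{lemma}

\begin{proof}
The functions $v_j:=\max\{j^{-1}\log|f_j/C|,\,b\}-a$ are continuous and subharmonic, with values in $[b-a,0]$. They tend to $b-a$ on $\mathcal I$. For $z\in D\setminus\mathcal I$, the value $v_j(z)$ is at most the integral of $v_j$ over $\mathcal I$ with respect to the harmonic measure at $z$. By dominated convergence, $\limsup v_j\le(b-a)\mathfrak m$ in $D$.

Hartogs' lemma \cite[Theorem 1.6.13]{Ho} says that, for subharmonic functions uniformly bounded above, a constant upper bound for the pointwise upper limit holds uniformly on compact sets. We apply it on the open set $\{\mathfrak m>\min_L\mathfrak m-\epsilon\}$ and let $\epsilon\to0$.
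\end{proof}

\end{document}
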